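\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbb{I}}

\title{Price Competition in Combinatorial Markets via Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the pricing game of Babaioff, Nisan and Paes Leme, in which sellers
holding one item each post prices to a buyer with a combinatorial valuation.
Their strongest uniqueness theorem says that for gross substitutes valuations
every mixed Nash equilibrium pays each seller the marginal value of his item.
We give a short, self-contained proof that also removes their assumption on how
the buyer breaks ties. The proof tracks one quantity per seller: the threshold
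price above which he stops selling. The same quantity gives proofs of a few
lines for their two other headline results, the existence of an efficient pure
equilibrium and the uniqueness of pure equilibrium utilities for submodular
valuations.
\end{abstract}

\section{Introduction}

An online vendor who sets a price has to reckon with the other products on
offer, some of which replace his own and some of which enhance it. Babaioff,
Nisan and Paes Leme \cite{BNP} modeled this as a game among $n$ sellers of one
item each, facing a buyer with a known valuation $v$ over sets of items. With
perfect substitutes the game is Bertrand competition and profits vanish. With
perfect complements it is Nash bargaining and the surplus can be split in any
way. They showed that the Bertrand conclusion extends far: when items are
substitutes in a suitable sense, each seller earns exactly what the buyer would
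lose if his item disappeared from the market. Our goal is a simpler explanation
of this fact, especially when sellers randomize.

\medskip\noindent{\bf Our results.}
Let $N$ be the set of items and $m_i=v(N)-v(N\setminus i)$. The main theorem is
the uniqueness result for mixed equilibria \cite[Theorem 13]{BNP}: if $v$ is
gross substitutes, then in every mixed equilibrium seller $i$ has expected
utility $m_i$, and if $m_i>0$ he posts the price $m_i$ and sells with
probability one. In \cite{BNP} the buyer's tie breaking must itself satisfy a
gross substitutes condition. We prove the theorem for every tie breaking rule
(Theorem~\ref{thm:mixed}).

The idea is as follows. A seller sells when his price is below a
\emph{threshold} determined by the other prices, and under gross substitutes the
thresholds increase with those prices. In equilibrium, an unprofitable seller
has threshold zero, and a profitable seller has a positive chance that his
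threshold covers his highest best response. These chances are upward closed
events in independent prices, so they can all occur together. At such a price
vector every profitable seller sells, and discounting the other items shows that
none of the profitable sellers charges more than $m_i$.

The proof in \cite{BNP} passes to a subsequence of vectors of price quantiles,
estimates selling probabilities along it, and finds a profitable deviation
through an exchange lemma for gross substitutes. It also relies on the fact that
gross substitutes valuations are submodular. We need none of these. The
definition of gross substitutes is applied once, in Lemma~\ref{lem:monotone},
and the proofs invoke no outside result beyond elementary probability.

Thresholds also shorten the proofs about pure equilibria. We obtain existence
\cite[Theorem 4]{BNP} without a limiting argument (Theorem~\ref{thm:exist}), and
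uniqueness for submodular valuations \cite[Theorem 9]{BNP} from one chain of
inequalities, without case analysis (Theorem~\ref{thm:pure}). We do not revisit
the results of \cite{BNP} on approximate equilibria or on extensions of the
model.

\medskip\noindent{\bf Conclusions and Open Problems.}
Uniqueness over mixed equilibria rests on two properties: monotone thresholds
and independent prices. Our argument does not decide whether the conclusion
survives for all submodular valuations, where the first property fails
(Example~\ref{ex:submodular}), or for correlated equilibria, where the second
does.

\medskip\noindent{\bf Related Work.}
The model and the three theorems come from \cite{BNP}, which contains the only
earlier proof of the mixed result that we know of. From that proof we keep the
plan of examining the top of the price distributions and of using the sellers
who earn nothing. Our existence proof uses the same polytope as theirs. Earlier,
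Tauman, Urbano and Watanabe \cite{TUW} studied pure equilibria of a closely
related model, proving existence and showing that prices equal marginal
contributions for concave value functions. Sellers with several items are
studied in \cite{LOBR,BPS}. For a homogeneous good, see Baye and Morgan
\cite{BM} on conditions that force zero profits, and Jann and Schottm\"uller
\cite{JS} on correlated equilibria.

The individual tools are familiar. Thresholds are the critical values of
mechanism design. Their monotonicity is a form of the observation of Ausubel and
Milgrom \cite{AM} that substitutes have a submodular indirect utility.
Undercutting is the standard way to dispose of ties, and is used for that
purpose in Bertrand networks by Babaioff, Lucier and Nisan \cite{BLN}.
Lemma~\ref{lem:harris} is a weak form of Harris's inequality \cite{Harris}. Our
contribution is to combine these tools, together with the discounting step, into
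a short proof.

\section{Preliminaries}

A \emph{pricing game} has items $N=\{1,\dots,n\}$, item $i$ being owned by
seller $i$, and a buyer whose valuation $v:2^N\to\R_+$ is monotone with
$v(\emptyset)=0$. We write $p(S)=\sum_{j\in S}p_j$ and
$v(j\mid S)=v(S\cup j)-v(S)$, dropping the braces around single items, and we
put $m_i=v(i\mid N\setminus i)$. Vectors are compared coordinatewise.

A set is \emph{demanded} at prices $p\in\R^n_+$ if it maximizes $v(S)-p(S)$. A
\emph{decision map} $X$ selects a demanded set $X(p)$ for every $p$. It is
\emph{maximal} if $X(p)$ is never a proper subset of a demanded set. Seller $i$
has utility
\[
u_i(p)=p_i\cdot\one\{i\in X(p)\}.
\]
A \emph{mixed Nash equilibrium} is a vector $p$ of independent random prices
with $\E[u_i(p)]\ge\E[u_i(x,p_{-i})]$ for all $i$ and all $x\ge0$. As the
definition presupposes, $X$ is measurable enough for these expectations to
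exist. The equilibrium is \emph{pure} if $p$ is deterministic.

Two classes of valuations will appear:
\begin{itemize}
\item \emph{submodular}: $v(j\mid T)\le v(j\mid S)$ whenever $S\subseteq T$ and
$j\notin T$.
\item \emph{gross substitutes}: whenever $p\le p'$ and $S$ is demanded at $p$,
some set demanded at $p'$ contains every $j\in S$ with $p_j=p'_j$.
\end{itemize}

\section{Thresholds, Examples and Existence of Equilibrium}

Define the \emph{threshold} of seller $i$ by
\begin{equation}\label{eq:threshold}
t_i(p)=\max_{S\subseteq N\setminus i}\big[v(S\cup i)-p(S)\big]
      -\max_{S\subseteq N\setminus i}\big[v(S)-p(S)\big].
\end{equation}
It is continuous and does not depend on $p_i$. Since $v$ is monotone,
$0\le t_i(p)\le v(N)$ and $t_i(0)=m_i$.

\begin{example}
In Bertrand competition, $v(S)=c$ for all $S\ne\emptyset$, and
$t_i(p)=\min\{c,\min_{j\ne i}p_j\}$ rises with the other prices. In Nash
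bargaining, $v(N)=c$, all other sets are worthless, and
$t_i(p)=\max\{0,c-p(N\setminus i)\}$ falls with them.
\end{example}

\begin{lemma}\label{lem:threshold}
Some set demanded at $p$ contains $i$ if and only if $p_i\le t_i(p)$, and some
set demanded at $p$ omits $i$ if and only if $p_i\ge t_i(p)$. Hence, for every
decision map,
\begin{equation}\label{eq:sell}
p_i<t_i(p)\quad\Longrightarrow\quad i\in X(p)
\quad\Longrightarrow\quad p_i\le t_i(p),
\end{equation}
and $p$ is a pure equilibrium if and only if $u_i(p)=t_i(p)$ for all $i$.
\end{lemma}

\begin{proof}
The buyer's best utility from sets containing $i$, minus his best utility from
sets omitting $i$, is $t_i(p)-p_i$. This gives the first sentence and
\eqref{eq:sell}. By \eqref{eq:sell}, $\sup_{x\ge 0}u_i(x,p_{-i})=t_i(p)$.
\end{proof}

\begin{theorem}\label{thm:exist}
For every valuation and every maximal decision map $X$, there is a pure Nash
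equilibrium $p$ with $X(p)=N$.
\end{theorem}

\begin{proof}
The price vectors at which $N$ is demanded form a compact set containing $0$.
Let $p$ maximize $p(N)$ over this set. Then $p_i\le t_i(p)$, and $N$ is still
demanded if $p_i$ is raised to $t_i(p)$: it remains best among the sets
containing $i$, and one of those is demanded by Lemma~\ref{lem:threshold}. So
$p_i=t_i(p)$ for every $i$. As $X$ is maximal, $X(p)=N$, and thus
$u_i(p)=t_i(p)$ for every $i$.
\end{proof}

\section{Uniqueness of Equilibria}

From here on the decision map is arbitrary. The two subsections are independent
of each other.

\subsection{Submodular valuations: pure equilibria}

\begin{theorem}\label{thm:pure}
If $v$ is submodular and $p$ is a pure Nash equilibrium, then $v(X(p))=v(N)$ and
$u_i(p)=m_i$ for all $i$. In particular, if $m_i>0$ then $p_i=m_i$ and
$i\in X(p)$.
\end{theorem}

\begin{proof}
Write $u_j=u_j(p)=t_j(p)$ and fix $i$. Since $p_i\ge u_i=t_i(p)$, some demanded
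set $T$ omits $i$. For $j\in T$ we have $p_j\le u_j$ by
Lemma~\ref{lem:threshold}. For $j\notin T$ we have $v(j\mid T)\le u_j$, because
$T$ attains the second maximum in the definition \eqref{eq:threshold} of $t_j$
and is a candidate in the first. In particular $m_i\le v(i\mid T)\le u_i$. By
submodularity,
\[
v(N\setminus i)\;\le\; v(T)+\sum_{j\notin T\cup i}v(j\mid T)
\;\le\; v(T)-p(T)+\sum_{j\ne i}u_j\;=\;v(X(p))-u_i,
\]
where the equality holds because $T$ and $X(p)$ both give the buyer utility
$v(X(p))-\sum_j u_j$. Hence $m_i\le u_i\le v(X(p))-v(N\setminus i)\le m_i$, and
equality holds throughout.
\end{proof}

\subsection{Gross substitutes valuations: mixed equilibria}

We need three short lemmas: one about the buyer, one about the sellers, and one
about independence.

\begin{lemma}\label{lem:monotone}
If $v$ is gross substitutes and $p\le p'$, then $t_i(p)\le t_i(p')$.
\end{lemma}

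\begin{proof}
Let $x=t_i(p)$. Item $i$ lies in a set demanded at $(x,p_{-i})$, hence in a set
demanded at $(x,p'_{-i})$. So $x\le t_i(p')$ by Lemma~\ref{lem:threshold}.
\end{proof}

\begin{lemma}\label{lem:sellers}
Let $p$ be a mixed Nash equilibrium for any valuation, and let
$U_i=\E[u_i(p)]$.
\begin{enumerate}
\item[(a)] $U_i\ge x\cdot\Prob[t_i(p)\ge x]$ for all $x\ge0$. In particular, if
$U_i=0$ then $t_i(p)=0$ almost surely.
\item[(b)] If $U_i>0$, there is a number $b_i$ such that the event
$\{t_i(p)\ge b_i\}$ has positive probability, and $i\in X(p)$ almost surely on
this event.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(x)=\Prob[t_i(p)\ge x]$. By \eqref{eq:sell}, deviating to a price $y<x$
earns at least $yG(x)$. Letting $y\uparrow x$ gives (a). Since $p_i$ is
independent of $t_i(p)$, we get from \eqref{eq:sell} and (a) that
\[
U_i=\E\big[p_i\one\{i\in X(p)\}\big]\le\E\big[p_i\one\{p_i\le t_i(p)\}\big]
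=\E\big[p_iG(p_i)\big]\le U_i .
\]
Both inequalities hold pointwise under the expectation, so they are almost sure
equalities. Thus, almost surely, $p_iG(p_i)=U_i$, and seller $i$ sells if
$0<p_i\le t_i(p)$.

Suppose $U_i>0$. Let $b_i$ be the largest $x$ with $xG(x)=U_i$, which exists
because $G$ is left-continuous and vanishes beyond $v(N)$. Then $G(b_i)>0$, and
$0<p_i\le b_i$ almost surely. This gives (b).
\end{proof}

Call $E\subseteq\R^n_+$ \emph{upward closed} if $q\in E$ and $q'\ge q$ imply
$q'\in E$.

\begin{lemma}\label{lem:harris}
Let $p$ have independent coordinates. If each of finitely many upward closed
Borel sets contains $p$ with positive probability, then so does their
intersection.
\end{lemma}

\begin{proof}
By induction it suffices to treat two sets $E$ and $F$. Let $p'$ be an
independent copy of $p$. With positive probability $p\in E$ and $p'\in F$, and
then the coordinatewise maximum of $p$ and $p'$ lies in $E\cap F$. This maximum
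is always one of the $2^n$ vectors $(p_S,p'_{N\setminus S})$, $S\subseteq N$.
So one of them lies in $E\cap F$ with positive probability, and each is
distributed as $p$.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $v$ be gross substitutes, let $X$ be any decision map, and let $p$ be a
mixed Nash equilibrium. Then $\E[u_i(p)]=m_i$ for all $i$. If $m_i>0$, then
$p_i=m_i$ and $i\in X(p)$ with probability one.
\end{theorem}

\begin{proof}
Let $U_i=\E[u_i(p)]$ and $A=\{i: U_i>0\}$. Since $t_i(p)\ge t_i(0)=m_i$,
Lemma~\ref{lem:sellers}(a) gives $U_i\ge m_i$. So $U_i=m_i=0$ for $i\notin A$.
It remains to show that $p_k\le m_k$ almost surely for each $k\in A$. Indeed,
$u_k(p)\le p_k\le m_k\le U_k$ then forces $u_k(p)=p_k=m_k=U_k>0$ almost surely.

Suppose instead that $\Prob[p_k>m_k]>0$ for some $k\in A$. The event
$\{p_k>m_k\}$ and the events $\{t_i(p)\ge b_i\}$, $i\in A$, have positive
probability, and they are upward closed by Lemma~\ref{lem:monotone}. By
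Lemma~\ref{lem:harris} they occur together with positive probability. Discarding
the null sets in Lemma~\ref{lem:sellers}, we find a realization $q$ of $p$ with
\[
q_k>m_k,\qquad A\subseteq X(q),\qquad t_j(q)=0\ \text{ for all }j\notin A .
\]

Now discount the items outside $A$. For $0<\epsilon<1$, let $r_i=q_i$ for
$i\in A$ and $r_j=\epsilon q_j$ for $j\notin A$. Any $j\in X(r)\setminus A$ has
$\epsilon q_j\le t_j(r)\le t_j(q)=0$, by \eqref{eq:sell} and
Lemma~\ref{lem:monotone}. So $r$ and $q$ agree on $X(r)$, and therefore
\[
v(N\setminus k)-r(N\setminus k)\;\le\; v(X(r))-q(X(r))
\;\le\; v(X(q))-q(X(q))\;\le\; v(N)-q(A).
\]
As $\epsilon\to0$, the left side tends to $v(N\setminus k)-q(A)+q_k$. Hence
$q_k\le m_k$, a contradiction.
\end{proof}

The last example shows why this proof does not cover all submodular valuations.

\begin{example}\label{ex:submodular}
Take the submodular valuation
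$v(S)=\min\{2,\ |S\cap\{1,2\}|+2\cdot\one\{3\in S\}\}$ on three items, which is
used for another purpose in \cite{BNP}, and fix $p_3=1$. Then $t_1(p)=1$ when
$p_2=0$, but $t_1(p)=0$ when $p_2=1$. Items $1$ and $2$ act as complements in
competing with item $3$, and the conclusion of Lemma~\ref{lem:monotone} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM}
L.~M. Ausubel and P.~R. Milgrom.
\newblock Ascending auctions with package bidding.
\newblock {\em Frontiers of Theoretical Economics}, 1(1), 2002.

\bibitem{BLN}
M.~Babaioff, B.~Lucier, and N.~Nisan.
\newblock Bertrand networks.
\newblock In {\em ACM Conference on Electronic Commerce}, 2013. arXiv:1304.6806.

\bibitem{BNP}
M.~Babaioff, N.~Nisan, and R.~Paes~Leme.
\newblock Price competition in online combinatorial markets.
\newblock In {\em WWW}, 2014. Theorem numbers refer to arXiv:1401.1559.

\bibitem{BPS}
M.~Babaioff, R.~Paes~Leme, and B.~Sivan.
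\newblock Price competition, fluctuations and welfare guarantees.
\newblock In {\em ACM Conference on Economics and Computation}, 2015.
arXiv:1411.2036.

\bibitem{BM}
M.~R. Baye and J.~Morgan.
\newblock Winner-take-all price competition.
\newblock {\em Economic Theory}, 19:271--282, 2002.

\bibitem{Harris}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation
process.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 56:13--20,
1960.

\bibitem{JS}
O.~Jann and C.~Schottm\"uller.
\newblock Correlated equilibria in homogenous good Bertrand competition.
\newblock Discussion Paper 14-17, Department of Economics, University of
Copenhagen, 2014.

\bibitem{LOBR}
O.~Lev, J.~Oren, C.~Boutilier, and J.~S. Rosenschein.
\newblock The pricing war continues: On competitive multi-item pricing.
\newblock In {\em AAAI}, 2015. arXiv:1408.0258.

\bibitem{TUW}
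Y.~Tauman, A.~Urbano, and J.~Watanabe.
\newblock A model of multiproduct price competition.
\newblock {\em Journal of Economic Theory}, 77(2):377--401, 1997.

\end{thebibliography}

\end{document}
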